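\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
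\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Wild Galois representations: the $p$-adic Tate module of hyperelliptic and superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coppola determined the $\ell$-adic Galois representation, for $\ell\neq p$, of the hyperelliptic curves of degree $p$ over a $p$-adic field which have maximal inertia image. In this work we treat the prime $\ell=p$, with no assumption on the degree, the discriminant or the reduction. For every curve $y^n=f(x)$ with $p\nmid n$, we express the filtered $(\varphi,N,G_K)$-module of the $p$-adic Tate module by two explicit limits, formed from the residues of powers of $1/f$. For wildly ramified hyperelliptic curves of degree $p$ we deduce a closed description, and we prove that the image of inertia is open in the Mumford--Tate group. For Coppola's curves, the $p$-adic Tate module is absolutely irreducible and determines the curve.
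\end{abstract}

\section{Introduction}\label{intro}

A \emph{superelliptic curve} over a field $K$ of characteristic $0$ is a smooth, projective, geometrically connected curve $X$ with an affine equation
\[
X: y^n=f(x),\qquad f\in K[x].
\]
For $n=2$ we obtain the hyperelliptic curves. Let $J=\Jac(X)$. For each prime $\ell$, the group $G_K=\Gal(\Kb/K)$ acts on the Tate module $T_\ell J$, and on $V_\ell J=T_\ell J\otimes\Q_\ell$. We call this representation $\rho_\ell$.

Throughout, $K$ is a finite extension of $\Q_p$, with inertia group $I_K$. The main theorem of Coppola \cite[Theorem 2.3]{Cop} concerns the case where $p$ is odd, $n=2$, and $f$ is monic and irreducible of degree $p$, with discriminant of valuation prime to $p-1$. For $\ell\ne p$, it expresses $\rho_\ell$ as the product of an explicit unramified character and an explicit irreducible representation of a finite group. Much more is known for $\ell\neq p$. The action of inertia is described in \cite{DDMM} for all hyperelliptic curves with $p$ odd (see also \cite{PV}), and there are algorithms for the whole representation \cite{BDW,BBWZ}.

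For $\ell=p$ the problem is of a different nature. For $\ell\neq p$ the representation $\rho_\ell$ is locally constant as $f$ varies, whereas $\rho_p$ has continuous moduli. By Fontaine's theory \cite{Fon}, it is equivalent to a $(\varphi,N,G_K)$-module together with a Hodge filtration, and the difficulty is to locate the filtration. For elliptic curves over $\Q_p$, see \cite{Vol,BFL}. For a semistable curve, Coleman and Iovita \cite{CI} describe $\varphi$ and $N$ by means of lifts of Frobenius and $p$-adic integration on a semistable covering. Their comparison is made explicit for hyperelliptic curves in \cite{BDHS}, and Frobenius on each piece can be computed as in \cite{Ked}. Limit formulas for Frobenius in terms of expansion coefficients are known for the unit root part \cite{Katz,Vla,BV1}, and beyond it when certain higher Hasse--Witt matrices are invertible \cite{BV3}.

In this work we give one formula for $\rho_p$ which holds for every superelliptic curve with $p\nmid n$, in particular for every hyperelliptic curve when $p$ is odd. It allows wild ramification, toric reduction and arbitrary Newton slopes. Its only ingredients are residues of rational functions and the distances between the roots of $f$. The proof rests on \cite{CI}, and on the idea of varying the exponent of $f$ $p$-adically, which comes from Dwork's Boyarsky principle \cite{Dwo}. The formula also determines $\rho_\ell$ for $\ell\neq p$, and so contains Coppola's theorem, but it is the case $\ell=p$ that is new. We do not treat $p\mid n$.

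The results are stated in Section \ref{statement}. In Section \ref{residues} we study the matrices of residues, and in Section \ref{frobenius} we prove the main theorem. In Section \ref{degreep} we specialise to curves of degree $p$, and in Section \ref{image} we determine the image of $\rho_p$ for these curves. Section \ref{applications} contains some applications.

\section{Statement of the main results}\label{statement}

Let $v$ be the valuation on $\Kb$ with $v(p)=1$, and let $\log$ be the branch of the logarithm with $\log p=0$. Let $K_0=\Q_p^{nr}$, with Frobenius $\Frob$. An element $w\in\Gal(\Kb/\Q_p)$ has \emph{degree} $e$ if it acts on the residue field as the $p^e$-th power map.

Let $n\ge2$ be prime to $p$, and let $X$ be given by
\[
X:y^n=f(x)=c_f\prod_{\alpha\in R}(x-\alpha)^{n_\alpha},\qquad f\in K[x].\tag{$*$}
\]
Here $R\subset\Kb$ is the set of roots of $f$, of size $d\geq2$, and no prime divides $n$ and all the $n_\alpha$.

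Let $V=H^1_{\text{\'et}}(X_{\Kb},\Q_p)$, the dual of $V_pJ$, and let $D=D_{pst}(V)$. We use $B_{st}=B_{cris}[u]$ with $u=\log[p^\flat]$ and $N=-d/du$, embedded in $B_{dR}$ by means of our logarithm. The $p$-adic period pairing identifies
\[
D\otimes_{K_0}\Kb=H:=H^1_{dR}(X/K)\otimes_K\Kb .
\]
We extend $N$ linearly to $H$. For $w$ of degree $e\geq 0$ we let $\Phi_w=\varphi^e\otimes w$, a $w$-semilinear automorphism of $H$. These operators determine $\rho_p$, as follows. The space $D$ consists of the vectors fixed by all $\Phi_w$ of degree $0$. The map $\varphi$ is the restriction to $D$ of any $\Phi_w$ of degree $1$. The group $G_K$ acts through the coefficients of $H$. Finally,
\[
V=\Fil^0(B_{st}\otimes_{K_0}D)^{\varphi=1,\,N=0}.
\]
So we must compute $\Phi_w$ and $N$ in a basis in which the Hodge filtration is visible.

For $1\le j\le n-1$ and $0\le i\le d-2$ put
\[
f_j=\prod_{\alpha\in R}(x-\alpha)^{\lceil jn_\alpha/n\rceil-1}\in K[x],\qquad \omega_{i,j}=\frac{x^if_j\,dx}{y^j},
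\]
and let $M$ be the $\Kb$-span of the $\omega_{i,j}$. If $f$ is square-free then $f_j=1$. By Lemma \ref{basis}, $H$ is the subspace of forms in $M$ with no residues, and $\Fil^1H$ is spanned by those $\omega_{i,j}$ which are holomorphic.

We use the language of clusters from \cite{DDMM}. A \emph{cluster} is a non-empty intersection of $R$ with a disc, and it is \emph{proper} if it has more than one element. A proper cluster $\s$ has depth $d_\s=\min_{\alpha,\beta\in\s}v(\alpha-\beta)$. Its maximal strict subclusters $\ft$ are its \emph{children}, and we write $\s=P(\ft)$. Put
\[
\nu_\s=v(c_f)+\sum_{\beta\in R}n_\beta\min\{d_\s,v(\alpha-\beta)\}\qquad(\text{any }\alpha\in\s),
\]
and choose $\gamma_\s=p^{\nu_\s/n}\in\Kb$, that is, a root of a power of $p$ with valuation $\nu_\s/n$. Discard one child of each proper cluster, and let $\mathcal T$ be the set of all remaining children. It has $d-1$ elements.

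For $m\ge0$, the \emph{residue matrix} $\Omega_m$ is the linear map from $M$ to the space of vectors indexed by $(\ft,k)\in\mathcal T\times\{1,\dots,n-1\}$ given by
\[
\Omega_m(\omega_{i,j})_{\ft,k}=\gamma_{P(\ft)}^{kp^m}\sum_{\alpha\in\ft}\Res_{x=\alpha}\frac{x^if_j\,dx}{f^{(j+kp^m)/n}}\qquad\text{if }n\mid j+kp^m,
\]
and by $0$ otherwise. For a hyperelliptic curve we have $j=k=1$, and the residues are those of $x^idx/f^{(p^m+1)/2}$. Let $\Lambda$ be the diagonal matrix with entry $k\nu_{P(\ft)}/n$ at $(\ft,k)$. We write $O(p^m)$ for a quantity of valuation at least $m-C$, with $C$ independent of $m$.

Our main result is the following.

\begin{theorem}\label{main}
Let $X/K$ be any curve $(*)$ with $p\nmid n$. Then every $\Omega_m$ is invertible. For all $\omega\in H$ and all $w$ of degree $e\ge0$, we have
\[
\Phi_w(\omega)=\lim_{m\to\infty}p^e\,\Omega_{m+e}^{-1}\,w(\Omega_m\omega),
\qquad
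N(\omega)=-\lim_{m\to\infty}p^m\,\Omega_m^{-1}\Lambda\,\Omega_m\omega ,
\]
where $w$ acts on each coordinate of $\Omega_m\omega$. In both formulas the $m$-th term differs from the limit by $O(p^m)$.
\end{theorem}

The answer becomes simpler for the curves
\[
X:y^2=f(x),\quad p\text{ odd},\ f\text{ monic, irreducible of degree }p,\ K(\alpha)/K\text{ ramified},\tag{$**$}
\]
where $\alpha$ is a root of $f$. This family contains Coppola's \cite[Proposition 2.2]{Cop}, and there is no condition on the discriminant. Fix an element $\sigma$ of wild inertia which acts on $R$ as a $p$-cycle, and number the roots as $\alpha_i=\sigma^i\alpha_0$, for $i\in\F_p$. Put
\[
\delta=\alpha_1-\alpha_0,\qquad\gamma=\sqrt{\delta^p},\qquad p^*=\leg{-1}{p}p .
\]
For $w\in G_K$, define $w(i)$ by $w\alpha_i=\alpha_{w(i)}$, and let $\kappa(w)\in K_0$ be the Teichm\"uller representative of $w(\gamma)/\gamma$.

\begin{theorem}\label{closed}
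Let $X$ be a curve $(**)$. For every $h\in\Kb[x]$ of degree at most $p-2$, the limits
\[
\per\Big(\frac{h\,dx}{y}\Big)_i=\lim_{s\to\infty}\frac{\gamma^{p^{2s}}}{(p^*)^s}\Res_{x=\alpha_i}\frac{h\,dx}{f^{(p^{2s}+1)/2}}\qquad(i\in\F_p)
\]
exist. The map $\per$ identifies $D$ with $\{z\in K_0^{\F_p}:\sum_iz_i=0\}$, with the following structure:
\begin{enumerate}
\item $(\varphi z)_i=-\sum_{a\in\F_p}\leg{a}{p}\Frob(z_{i+a})$, and $N=0$;
\item $(w\cdot z)_{w(i)}=\kappa(w)^{-1}w(z_i)$ for $w\in G_K$;
\item $\Fil^1$ is spanned by the vectors $\per(x^l\,dx/y)$, for $0\le l<(p-1)/2$.
\end{enumerate}
\end{theorem}

For $\ell\neq p$ the group $\rho_\ell(I_K)$ is finite. For $\ell=p$ it is as large as the geometry allows. Let $\MT$ be the Mumford--Tate group of $J$ with respect to an embedding $\Kb\subset\C$.

\begin{theorem}\label{open}
Let $X$ be a curve $(**)$. Then $\rho_p$ is irreducible, and it maps some open subgroup of $I_K$ onto an open subgroup of $\MT(\Q_p)$. The group $\rho_p(I_K)$ is open in $\GSp_{p-1}(\Q_p)$ if and only if $\End(J_{\Kb})=\Z$.
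\end{theorem}

\begin{theorem}\label{torelli}
Let $X$ be a curve $(**)$ such that the Galois group of $f$ has order $p(p-1)$, as is the case under Coppola's hypotheses. Then $\rho_p$ is absolutely irreducible. Moreover, let $B/K$ be an abelian variety.
\begin{enumerate}
\item If $V_pB\cong V_pJ$ as $G_K$-modules, then $B$ is $K$-isogenous to $J$.
\item If $T_pB\cong T_pJ$ as $G_K$-modules, then $B\cong J$ over $K$. If in addition $p\ge5$ and $B$ is the Jacobian of a curve $X'/K$, then $X'\cong X$ over $K$.
\end{enumerate}
\end{theorem}

The plan for Theorem \ref{main} is as follows. The entries of $\Omega_m$ vanish on the image of the twisted differential $d-\eps\,dy/y$, for $\eps=kp^m$, and a determinant formula shows that $\Omega_m^{-1}$ grows at most like a power of $p^{-m}$. We can therefore treat $\eps$ as a formal variable. The twisted cohomology of an annulus vanishes, so the twisted cohomology of $X$ is the direct sum of local pieces, one for each proper cluster. On each piece we can lift Frobenius. We then show that the resulting operator has no pole at $\eps=0$, and that its value there is the operator of Coleman and Iovita.

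\begin{eg}
Let $f=x^p-a$, where the normalised valuation of $a\in K$ is prime to $p$. Substituting $x^p$ for $x$ as a local parameter gives
\[
\Res_{x=\alpha_i}\frac{x^{l-1}dx}{f^{r+1}}=\frac1p\binom{l/p-1}{r}a^{-r-1}\alpha_i^l .
\]
So in Theorem \ref{closed}, $\Fil^1$ is spanned by the vectors $(\alpha_i^l)_{i\in\F_p}$, for $1\le l\le(p-1)/2$.
\end{eg}

\section{The residue matrices}\label{residues}

\subsection{The differentials}

Let $U\subset X$ be the preimage of $\mathbb A^1\setminus R$. The group $\mu_n$ acts on $X$. A function or form has \emph{type} $j$ if it is $y^{-j}$ times an invariant one. A prime will denote the sum of the parts of types $1,\dots,n-1$, that is, the part of trace zero.

\begin{lemma}\label{basis}
The map $M\to H^1_{dR}(U_{\Kb})'$ is an isomorphism. It identifies $H$ with the forms in $M$ without residues, and $\Fil^1H$ with the span of the holomorphic $\omega_{i,j}$.
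\end{lemma}

\begin{proof}
The curve $U$ is connected with Euler characteristic $n(1-d)$, so both spaces have dimension $(n-1)(d-1)$. Fix $j$, and put $a_\alpha=\lceil jn_\alpha/n\rceil-jn_\alpha/n\in[0,1)$. Then $a=\sum a_\alpha$ is positive, and up to a constant $f_j/y^j=\prod(x-\alpha)^{a_\alpha-1}$.

Suppose that $\omega\in M$ has type $j$ and that $\omega=dG\neq0$. We can write $G=b(x)\prod(x-\alpha)^{a_\alpha}$, with $b$ rational and regular on $\mathbb A^1\setminus R$. Comparing orders at each $\alpha$ shows that $b$ is a polynomial. Then $dG/dx$ has degree at least $a-1$ at infinity, while $\omega/dx$ has degree at most $a-2$. This contradiction proves injectivity.

Since $X/\mu_n=\mathbb P^1$, we have $H=H'$, and so $H$ is the kernel of the residue maps. Finally, $b(x)f_j\,dx/y^j$ is holomorphic if and only if $b$ is a polynomial of degree less than $d-1-a$.
\end{proof}

\subsection{The covering}\label{covering}

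We work over a finite Galois extension $F$ of $\Q_p$, large enough that the finitely many objects under discussion are defined over it. For a proper cluster $\s$, let $Z_\s$ be the affinoid on which $v(x-\alpha)=d_\s$ for all $\alpha\in\s$, and let $X_\s\subset X$ be its preimage. Choose $\alpha,\beta$ in different children of $\s$, and put
\[
t_\s=\frac{x-\alpha}{\beta-\alpha},\qquad Y_\s=\frac{y}{\gamma_\s}.
\]
We have $v(f)=\nu_\s$ on $Z_\s$. So $X_\s$ has an equation $Y_\s^n=f_\s(t_\s)$, where $f_\s$ is an integral polynomial of valuation $0$ at every point of $Z_\s$. If $\s$ has $b_\s$ children, the reduction of $X_\s$ is a tame \'etale cover of degree $n$, possibly disconnected, of the affine line minus $b_\s$ points.

The complement of the $Z_\s$ in $\mathbb A^1\setminus R$ is the disjoint union of the open annuli
\[
B_\ft=\{d_{P(\ft)}<v(x-\alpha)<d_\ft\}\qquad(\alpha\in\ft),
\]
one for each cluster $\ft$. Here $d_\ft=\infty$ for a singleton and $d_{P(R)}=-\infty$, so that in these two cases $B_\ft$ is a punctured disc. On $B_\ft$, the function $f$ is $(x-\alpha)^{n_\ft}$ times the $n$-th power of a unit of constant valuation, where $n_\ft=\sum_{\beta\in\ft}n_\beta$. Hence the preimage of $B_\ft$ is a disjoint union of annuli $A$, each with a coordinate $z$ such that $z^{n/(n,n_\ft)}=x-\alpha$. Residues on $A$, and on its ends, are always taken with respect to $z$. The form $\theta=dy/y$ satisfies
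\[
\mu_A:=\Res_A\theta=n_\ft/(n,n_\ft)\neq0 .
\]
If $\ft$ is proper and $\ft\neq R$, we call $A$ an \emph{edge}. It joins a component of $X_{P(\ft)}$ to a component of $X_\ft$. Let $L_A$ be the length of the interval of values of $v(z)$. Following $v(y)$ along $A$ gives
\begin{equation}\label{length}
(\nu_\ft-\nu_{P(\ft)})/n=\mu_AL_A .
\end{equation}

Let $\mathcal O_\s$ and $\mathcal E_\s$ be the spaces of overconvergent functions and forms on $X_\s$. They can be restricted to the adjacent end of each adjacent annulus. Let $v_\s(G)$ be the minimum of $v(G)$ on $X_\s$, and put $v_\s(\eta)=v_\s(\eta/dt_\s)$ for a form $\eta$. For a child $\ft$ of $\s$ and an integer $a$, define
\[
\lambda_{\ft,a}(\eta)=\frac1n\sum_{A\text{ above }B_\ft}\Res_A(\eta\,Y_\s^{-a})\qquad(\eta\in\mathcal E_\s).
\]

\begin{lemma}\label{functional}
\begin{enumerate}
\item $v(\lambda_{\ft,a}(\eta))\ge v_\s(\eta)$.
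\item $\lambda_{\ft,a}(dG-aG\theta)=0$ for $G\in\mathcal O_\s$.
\item If $\eta$ has type $j$, then $\lambda_{\ft,a}(\eta)=0$ unless $n\mid j+a$.
\item $\lambda_{\ft,kp^m}(\omega)=\Omega_m(\omega)_{\ft,k}$ for $\omega\in M$ and $\ft\in\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\lambda_{\ft,a}(\eta)$ is the residue along $B_\ft$ of $\frac1n\mathrm{Tr}(\eta Y_\s^{-a})=h(t_\s)\,dt_\s$. This gives (3), and (4) follows from the residue theorem. The residue is a coefficient of the Mittag-Leffler expansion of $h$ on $Z_\s$, so its valuation is at least $v_\s(h)\ge v_\s(\eta)$. For (2), note that $(dG-aG\theta)Y_\s^{-a}=d(GY_\s^{-a})$.
\end{proof}

\subsection{The determinant}

For a family $\mathbf m=(m_\alpha)_{\alpha\in R}$ of non-negative integers with sum $|\mathbf m|$, consider the map
\[
T(\mathbf m):h\mapsto\Big(\Res_{x=\alpha}\frac{h\,dx}{\prod_\beta(x-\beta)^{m_\beta+1}}\Big)_{\alpha\in R}
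\]
from polynomials of degree at most $d-2$ to vectors with sum zero. By partial fractions, $T(0)$ is bijective. The next lemma is an integral case of Varchenko's determinant formula \cite{Var}; we include a proof.

\begin{lemma}\label{det}
We have
\[
\frac{\det T(\mathbf m)}{\det T(0)}=\frac{|\mathbf m|!}{\prod_\beta m_\beta!}\ \prod_\beta\prod_{\alpha\ne\beta}(\alpha-\beta)^{-m_\beta}.
\]
\end{lemma}

\begin{proof}
Suppose that $m_\beta\ge1$, and let $\mathbf m'$ be obtained by lowering $m_\beta$ by one. Put $G=\prod(x-\alpha)^{-m_\alpha}$, and let $z_\alpha$ be the vector of residues of $G\,dx/(x-\alpha)$. Since $dG$ has no residues, $\sum m_\alpha z_\alpha=0$. The polynomials $h_\alpha=\prod_{\alpha'\neq\alpha,\beta}(x-\alpha')$, for $\alpha\neq\beta$, form a basis, and
\[
T(\mathbf m')h_\alpha=z_\alpha,\qquad
T(\mathbf m)h_\alpha=\frac{z_\alpha-z_\beta}{\alpha-\beta}=\frac1{\alpha-\beta}\Big(z_\alpha+\sum_{\alpha'\neq\beta}\frac{m_{\alpha'}}{m_\beta}z_{\alpha'}\Big).
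\]
So $\det T(\mathbf m)=\det T(\mathbf m')\,(|\mathbf m|/m_\beta)\prod_{\alpha\neq\beta}(\alpha-\beta)^{-1}$, and we conclude by induction.
\end{proof}

\begin{prop}\label{bound}
Every $\Omega_m$ is invertible. There is a constant $C$ such that, for $m\ge1$, the entries of $\Omega_m^{-1}$ have valuation at least $-Cm$.
\end{prop}

\begin{proof}
The matrix $\Omega_m$ has one square block for each pair $(j,k)$ with $n\mid j+kp^m$. Put $m_\alpha=\lfloor n_\alpha kp^m/n\rfloor$. The block is the composite of $c_f^{-(j+kp^m)/n}T(\mathbf m)$, the map $z\mapsto(\sum_{\alpha\in\ft}z_\alpha)_{\ft\in\mathcal T}$, and the diagonal matrix with entries $\gamma_{P(\ft)}^{kp^m}$. The middle map is independent of $m$. It is bijective on vectors with sum zero, as one sees by descending from $R$ through the clusters. So $\Omega_m$ is invertible by Lemma \ref{det}.

We claim that
\begin{equation}\label{disc}
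\sum_\s(b_\s-1)\nu_\s=(d-1)v(c_f)+\sum_\beta n_\beta\sum_{\alpha\ne\beta}v(\alpha-\beta).
\end{equation}
For any cluster $\fu$, the sum of $b_\s-1$ over the proper clusters $\s\subseteq\fu$ is $|\fu|-1$. This accounts for the term $v(c_f)$. Now fix $\beta$, and let $\fu$ be a proper cluster with a child $\fu'$ containing $\beta$. Each proper $\s\subseteq\fu$ not contained in $\fu'$ has the term $n_\beta d_\fu$ in $\nu_\s$. The total weight of these $\s$ is $|\fu|-|\fu'|$, which is the number of roots $\alpha$ with $v(\alpha-\beta)=d_\fu$. Summing over $\fu$ and $\beta$ proves \eqref{disc}.

By \eqref{disc} and Lemma \ref{det}, the terms of size $p^m$ cancel in the valuation of the determinant of the block. What remains is $v(|\mathbf m|!/\prod m_\beta!)+O(1)$, which is $O(m)$ by Legendre's formula. The entries of $\Omega_m$ are bounded, by Lemma \ref{functional}. Cramer's rule now gives the result.
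\end{proof}

\section{The action of Frobenius and the monodromy operator}\label{frobenius}

\subsection{The description of Coleman and Iovita}

The covering of \S\ref{covering} defines a semistable model of $X$ with smooth components. Its dual graph $\mathrm{Gr}$ has the components of the $X_\s$ as vertices, and the edges defined above. A form $\eta\in\mathcal E_\s$ has a Coleman primitive $I_\s(\eta)$, unique up to a constant on each component. On each end it is a Laurent series plus a multiple of $\log z$. It is compatible with pull-back and, by our choice of logarithm, with conjugation by $\Gal(\Kb/\Q_p)$.

For $\omega\in H\subset M$ and an edge $A$ above $B_\ft$, both $I_{P(\ft)}(\omega)$ and $I_\ft(\omega)$ extend to primitives on $A$ of this shape. Their differences
\[
c(\omega)(A)=I_{P(\ft)}(\omega)-I_\ft(\omega)
\]
are constants, and define a class $c(\omega)\in H^1(\mathrm{Gr},\Kb)$. We write $X^w$, $\omega^w$ and so on for the conjugates under $w$.

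\begin{theorem}[Coleman--Iovita \cite{CI}]\label{CI}
A class $\omega\in H$ is determined by $c(\omega)$ and by its restrictions to the Monsky--Washnitzer cohomology of the $X_\s$. Moreover:
\begin{enumerate}
\item Let $w$ have degree $e\geq0$, and let $\phi_\s:X_\s\to X_\s^w$ be an overconvergent lift of the relative $p^e$-Frobenius. Then $\Phi_w\omega$ restricts to the class of $\phi_\s^*\omega^w$, and $c(\Phi_w\omega)=w(c(\omega))$, where $w$ acts on the values of cochains.
\item $N\omega$ restricts to zero on each $X_\s$, and $c(N\omega)$ is the class of $A\mapsto L_A\Res_A\omega$.
\end{enumerate}
\end{theorem}

The operators are defined in this way in \cite[Chapter I, \S1]{CI}. They are compared with those of the Jacobian in \S\S3--4 of that chapter, and with Fontaine's in Chapter II. A regular model is used there; passing to one subdivides the edges and does not affect the statement. The normalisation of $N$ is fixed by the Tate curve $\mathbb G_m/q^\Z$. With our conventions it has $c(dz/z)=\log q$ and $c(N(dz/z))=v(q)$.

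\subsection{Deforming the exponent}

Let $\eps$ be a formal variable, and put $\nabla=d-\eps\theta$. This operator preserves types. In this subsection $M$ denotes the $F$-span of the $\omega_{i,j}$.

\begin{lemma}\label{annulus}
Let $\mathcal R$ be the ring of analytic functions on one of the annuli $A$, or on one of its ends. Then $\nabla:\mathcal R((\eps))\to\mathcal R((\eps))\,dz$ is bijective. If $\eta\in\mathcal R[[\eps]]\,dz$ and $r=\Res_A\eta(0)$, then
\[
\nabla^{-1}\eta=-\frac{r}{\mu_A\eps}+G_0+G_1\eps+\cdots.
\]
The function $Q_A(\eta)=G_0+(r/\mu_A)\log y$, which is the coefficient of $\eps^0$ in $\exp(-\eps\log y)\nabla^{-1}\eta$, is a primitive of $\eta(0)$.
\end{lemma}

\begin{proof}
Write $\theta=\mu_A\,dz/z+dh$, with $h$ analytic on $A$. After conjugation by $\exp(\eps h)$, the operator sends $z^i$ to $(i-\mu_A\eps)z^i\,dz/z$. For $i\ne0$ we have $(i-\mu_A\eps)^{-1}=\sum_l(\mu_A\eps)^l/i^{l+1}$, and dividing the $i$-th coefficient of a Laurent series by $i^{l+1}$ preserves $\mathcal R$. The term $i=0$ gives the pole. The last claim is the coefficient of $\eps^0$ in the identity $\nabla\nabla^{-1}\eta=\eta$.
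\end{proof}

Call a family $\eta=(\eta_\s)$, with $\eta_\s\in\mathcal E_\s'[[\eps]]$, \emph{balanced} if $\Res_A\eta_{P(\ft)}(0)=\Res_A\eta_\ft(0)$ for every edge $A$ above $B_\ft$. For $A$ adjacent to $X_\s$, define the constant
\[
c_{\s,A}(\eta)=I_\s(\eta_\s(0))-Q_A(\eta_\s),
\]
computed on the end of $A$ adjacent to $X_\s$.

\begin{prop}\label{glue}
Let $\eta$ be balanced. There are unique $\xi\in M[[\eps]]$ and $G_\s\in\mathcal O'_\s[[\eps]]$ such that
\begin{equation}\label{decomp}
\eta_\s=\xi+\nabla G_\s\qquad\text{for all }\s .
\end{equation}
Suppose also that the $\eta_\s(0)$ have residue zero on the punctured discs. Then $\xi(0)\in H$, it restricts to the class of $\eta_\s(0)$ on $X_\s$, and $c(\xi(0))$ is the class of $A\mapsto c_{P(\ft),A}(\eta)-c_{\ft,A}(\eta)$.
\end{prop}

\begin{proof}
We first show that a solution of \eqref{decomp} in Laurent series in $\eps$ has no poles. For each annulus $A$ let $r_A$ be the residue of $\eta_\s(0)$ on $A$, which does not depend on the adjacent $\s$. Put
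\[
G^A=\nabla^{-1}\xi+\frac{r_A}{\mu_A\eps}\qquad\text{on }A.
\]
On an end adjacent to $X_\s$ we have $\nabla^{-1}\xi=\nabla^{-1}\eta_\s-G_\s$. By Lemma \ref{annulus}, $G^A$ and $-G_\s$ have the same polar part in $\eps$ there. So these polar parts glue to a polynomial $G^-$ in $\eps^{-1}$, without constant term, whose coefficients are analytic functions on $U$. Moreover $\nabla G^-$ and $\xi$ have the same polar part.

Suppose that $G^-\ne0$, and let $b\eps^{-l}$ be its most polar term. Then $db$ is the coefficient of $\eps^{-l}$ in $\xi$, so $db\in M$. Hence $b$ is meromorphic on $X$, and so it is a rational function. By Lemma \ref{basis} we get $db=0$. Thus $b$ is a constant of trace zero, so $b=0$, a contradiction. Therefore the $G_\s$, and hence $\xi$, have no poles.

Apply this to $\eta=0$. Since solutions can then be multiplied by any power of $\eps^{-1}$, they are all zero. This proves uniqueness, and shows that the map
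\begin{equation}\label{split}
M((\eps))\longrightarrow\bigoplus_\s\mathcal E_\s'((\eps))/\nabla\mathcal O_\s'((\eps))
\end{equation}
is injective.

Next we count dimensions. The map $d:\mathcal O'_\s\to\mathcal E'_\s$ computes the trace zero part of the Monsky--Washnitzer cohomology of $X_\s$. The Euler characteristics of the reductions of $X_\s$ and $Z_\s$ are $n(1-b_\s)$ and $1-b_\s$. So the dimension of the cokernel of $d$ exceeds that of its kernel by $(n-1)(b_\s-1)$. The same holds for $\nabla$ over $F((\eps))$. Indeed, choose complements to $\ker d$ and $\operatorname{im}d$; the block of $\nabla$ from the first complement to $\operatorname{im}d$ is invertible over $F[[\eps]]$, and eliminating it leaves a map from $(\ker d)((\eps))$ to $(\operatorname{coker}d)((\eps))$. Also $\nabla$ is injective on $\mathcal O_\s((\eps))$, by Lemma \ref{annulus} applied to the ends. Hence the target of \eqref{split} has dimension $(n-1)\sum_\s(b_\s-1)=(n-1)(d-1)=\dim M$. So \eqref{split} is bijective, which proves existence.

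Finally, $\xi(0)=\eta_\s(0)-dG_\s(0)$ on $X_\s$. This gives the claims on residues and restrictions, and allows us to take $I_\s(\xi(0))=I_\s(\eta_\s(0))-G_\s(0)$. On the adjacent end of $A$ we have $Q_A(\xi)=Q_A(\eta_\s)-G_\s(0)$. Thus $I_\s(\xi(0))=Q_A(\xi)+c_{\s,A}(\eta)$. Since $Q_A(\xi)$ is one primitive on the whole of $A$, the formula for $c(\xi(0))$ follows.
\end{proof}

We now give $\eps$ integer values. For a power series $\eta$, let $\eta^{<l}$ be its truncation modulo $\eps^l$.

\begin{lemma}\label{asymptotic}
Let $\eta$ be balanced and of type $j$, and let $\xi$ be as in Proposition \ref{glue}. For each $m$ put $a_m=kp^m$, where $1\le k\le n-1$ is determined by $n\mid j+kp^m$. For large $m$, let $\eta_{\s,m}\in\mathcal E_\s$ be forms of type $j$ such that, for every fixed $l$,
\[
v_\s\big(\eta_{\s,m}-\eta_\s^{<l}(a_m)\big)\ge lm-O(1).
\]
Let $z_m$ be the vector with coordinates $\lambda_{\ft,k'p^m}(\eta_{P(\ft),m})$, for $\ft\in\mathcal T$ and $1\le k'\le n-1$. Then $\Omega_m^{-1}z_m=\xi(0)+O(p^m)$.
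\end{lemma}

\begin{proof}
By uniqueness, $\xi$ and the $G_\s$ have type $j$. Truncating \eqref{decomp} gives
\[
\eta_\s^{<l}=\xi^{<l}+\nabla G_\s^{<l}+\eps^lG_{\s,l-1}\theta,
\]
where $G_{\s,l-1}$ is the coefficient of $\eps^{l-1}$ in $G_\s$. Put $\eps=a_m$ and apply $\lambda_{\ft,a_m}$. By Lemma \ref{functional},
\[
z_m=\Omega_m\big(\xi^{<l}(a_m)\big)+O(p^{lm}),
\]
the coordinates with $k'\ne k$ being zero on both sides. Take $l\ge C+1$ and apply Proposition \ref{bound}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Invertibility is Proposition \ref{bound}. The space $H$ is stable under $\mu_n$, so we may assume that $\omega$ has type $j$.

\emph{Frobenius.} Put $q=p^e$. We have $f_\s^w(t^q)\equiv f_\s(t)^q$ modulo the maximal ideal. So the binomial series defines
\[
u_\s=\big(f_\s^w(t_\s^q)/f_\s(t_\s)^q\big)^{1/n}\in\mathcal O_\s,\qquad v_\s(u_\s-1)>0 .
\]
The map $\phi_\s(t_\s,Y_\s)=(t_\s^q,Y_\s^qu_\s)$ lifts the relative Frobenius. It sends each end of $X_\s$ to the conjugate end of $X_\s^w$, with degree $q$, so pulling back multiplies residues by $q$. Hence the family
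\[
\eta_\s=\exp\Big(-\frac\eps q\log u_\s\Big)\,\phi_\s^*\omega^w ,
\]
which has type $qj$, is balanced and has residue zero on the punctured discs at $\eps=0$. Let $\xi$ be given by Proposition \ref{glue}.

Let $n\mid j+kp^m$. Since $\phi_\s^*(\omega^wY_\s^{-kp^m})=u_\s^{-kp^m}\phi_\s^*\omega^w\cdot Y_\s^{-kp^{m+e}}$, we have
\[
\lambda_{\ft,kp^{m+e}}\big(u_\s^{-kp^m}\phi_\s^*\omega^w\big)=q\,w\big(\lambda_{\ft,kp^m}(\omega)\big).
\]
For large $m$, the form $\eta_{\s,m+e}=u_\s^{-kp^m}\phi_\s^*\omega^w$ is the sum of the series $\eta_\s$ at $\eps=kp^{m+e}$. Lemma \ref{asymptotic} therefore gives
\[
q\,\Omega_{m+e}^{-1}\,w(\Omega_m\omega)=\xi(0)+O(p^m).
\]

It remains to prove that $\xi(0)=\Phi_w\omega$. By Proposition \ref{glue}, $\xi(0)$ has the restrictions required by Theorem \ref{CI}. Let $A$ be adjacent to $X_\s$, and put $G(\eps)=\nabla^{-1}\omega^w$ on $A^w$. From $\phi_\s^*\theta^w=q\theta+d\log u_\s$ we see that
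\[
\nabla^{-1}\eta_\s=\exp\Big(-\frac\eps q\log u_\s\Big)\,\phi_\s^*G(\eps/q)
\]
on the adjacent end of $A$. Now $\log\gamma_\s=\log w(\gamma_\s)=0$, so $\log y=\log Y_\s$ on both curves, and $\phi_\s^*\log y=q\log y+\log u_\s$. Consequently
\[
\exp(-\eps\log y)\nabla^{-1}\eta_\s=\phi_\s^*\Big(\exp\Big(-\frac\eps q\log y\Big)G(\eps/q)\Big).
\]
Taking constant terms, $Q_A(\eta_\s)=\phi_\s^*Q_{A^w}(\omega^w)$. We may take $I_\s(\eta_\s(0))=\phi_\s^*(I_\s(\omega)^w)$. Then $c_{\s,A}(\eta)=w(c_{\s,A}(\omega))$, where $\omega$ is viewed as a constant family. By Proposition \ref{glue}, $c(\xi(0))=w(c(\omega))$. So $\xi(0)=\Phi_w\omega$ by Theorem \ref{CI}.

\emph{Monodromy.} Now take $\eta_\s=\eps(\nu_\s/n)\omega$, which is balanced because $\eta_\s(0)=0$. Lemma \ref{asymptotic}, with $\eta_{\s,m}=\eta_\s(a_m)$, gives
\[
p^m\Omega_m^{-1}\Lambda\Omega_m\omega=\xi(0)+O(p^m).
\]
The class $\xi(0)$ restricts to zero on each $X_\s$. Let $r=\Res_A\omega$. By Lemma \ref{annulus}, $Q_A(\eta_\s)=-\nu_\s r/(n\mu_A)$. Taking $I_\s=0$ and using \eqref{length}, we find that $c(\xi(0))$ is the class of
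\[
A\mapsto\frac{(\nu_{P(\ft)}-\nu_\ft)\,r}{n\mu_A}=-L_A\Res_A\omega .
\]
So $\xi(0)=-N\omega$ by Theorem \ref{CI}.
\end{proof}

\section{The case of degree $p$}\label{degreep}

In this section $X$ is a curve $(**)$, so $H=M$.

\subsection{The good model}

We use the model of \cite[Lemma 4.1]{Cop}. As $\sigma$ is wild, $\sigma^l(\delta)/\delta$ reduces to $1$, and so $(\alpha_i-\alpha_0)/\delta$ reduces to $i$. Thus $R$ is the only proper cluster. The coordinates $t=(x-\alpha_0)/\delta$ and $Y=y/\gamma$ give a smooth model over a finite extension $F$, with reduction
\[
C:Y^2=t^p-t .
\]
Hence $N=0$ and $D=D_0\otimes_{\Q_p}K_0$, where $D_0$ is the rational crystalline cohomology of $C/\F_p$.

Let $\tau$ be the automorphism $t\mapsto t+1$ of $C$. Since $C/\langle\tau\rangle=\mathbb P^1$, the characteristic polynomial of $\tau^*$ on $D_0$ is the $p$-th cyclotomic polynomial. The following identity is known \cite{Col,Bis}.

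\begin{lemma}\label{gauss}
On $D_0$ we have $\varphi=-\sum_{a\in\F_p}\leg ap(\tau^*)^a$ and $\varphi^2=p^*$.
\end{lemma}

\begin{proof}
For a general point $(t_0,Y_0)$ of $C$, the function $Y-Y_0(t-t_0)^{(p-1)/2}$ has a pole of order $p$ at infinity. Its zeros are $(t_0^p,Y_0^p)$ and the points $(t_0+a,\leg apY_0)$, for $a\in\F_p^\times$. This proves the first identity in $\End(\Jac(C))$. The second is the square of the quadratic Gauss sum.
\end{proof}

\subsection{The proof of Theorem \ref{closed}}

\begin{proof}
Define $\lambda_{i,a}$ as in \S\ref{covering}, for the child $\{\alpha_i\}$ and with $Y$ in place of $Y_R$. Put $\Theta_m(\omega)=(\lambda_{i,p^m}(\omega))_{i\in\F_p}$, a vector with sum zero. Up to the redundant coordinate, $\Theta_m=(\gamma/\gamma_R)^{p^m}\Omega_m$. For any unit $u$ and $w$ of degree $e$, the ratio $w(u)^{p^m}/u^{p^{m+e}}$ tends to $1$. So Theorem \ref{main} gives
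\begin{equation}\label{theta}
p^e\,\Theta_{m+e}^{-1}\,w\,\Theta_m\longrightarrow\Phi_w .
\end{equation}
We must show that $P_s=(p^*)^{-s}\Theta_{2s}$ converges.

Choose $w$ of degree $2h>0$ acting trivially on $F$. On $D_0$ we have $\Phi_w=(p^*)^h$, so \eqref{theta} gives $P_{s+h}^{-1}P_s\to1$. As $F$ is complete and non-archimedean, $P_s$ converges to an invertible map along each residue class of $s$ modulo $h$. Let $P$ be one of these limits.

Let $\eta\in\mathcal E_R'$, and write $\eta=\omega+dG$ with $\omega\in H$. By Lemma \ref{functional},
\begin{equation}\label{approx}
\lambda_{i,p^m}(\eta)=\Theta_m(\omega)_i+O(p^m).
\end{equation}
Moreover, if $Y_1\in\mathcal O_R$ satisfies $v_R(Y_1/Y-1)>0$, then replacing $Y$ by $Y_1$ in the definition of $\lambda_{i,p^m}(\eta)$ changes it by $O(p^m)$. For $m=2s$, these errors tend to zero after division by $(p^*)^s$.

Take $Y_1=\sqrt{t^p-t}$. The forms $t^l\,dt/Y_1$, for $0\le l\le p-2$, represent a basis of $D_0$. The corresponding residues are those of $t^l\,dt/(t^p-t)^{(p^m+1)/2}$, which lie in $\Q_p$. So $P$ maps $D_0$ isomorphically onto the vectors in $\Q_p^{\F_p}$ with sum zero. Now apply \eqref{theta} with $w$ of degree $2$. It shows that $P_{s+1}^{-1}wP_s\to1$ on $D_0$. Since $w$ fixes $P(D_0)$, the limits along consecutive residue classes are equal. Thus $\per=\lim P_s$ exists, and identifies $D$ with the stated space.

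The automorphism $\tau$ has an overconvergent lift with $t\mapsto t+1$. It sends the end at $t=i$ to the end at $t=i+1$, and pulls $Y$ back to a function $Y_1$ as above. By \eqref{approx}, $(\tau^*z)_i=z_{i+1}$. Together with Lemma \ref{gauss}, this proves (1).

For $w\in G_K$, conjugating the residues gives
\[
\Theta_m(w\omega)_{w(i)}=(\gamma/w\gamma)^{p^m}\,w(\Theta_m(\omega)_i).
\]
The unit $(w\gamma/\gamma)^2=(w\delta/\delta)^p$ reduces to $w(1)-w(0)\in\F_p^\times$. So $\kappa(w)$ lies in $\mu_{2(p-1)}$, and $(w\gamma/\gamma)^{p^{2s}}\to\kappa(w)$. This proves (2). Part (3) follows from Lemma \ref{basis}.
\end{proof}

In particular, $\sigma$ acts on $D$ as $(\tau^*)^{-1}$. Its characteristic polynomial is the $p$-th cyclotomic polynomial, which is irreducible over $K_0$ and over its completion.

\section{The image of inertia}\label{image}

We keep the notation of Section \ref{degreep}. We will use the following results.
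\begin{itemize}
\item[(BO)] Consider two abelian schemes over the ring of integers of a $p$-adic field. If a homomorphism between their special fibres preserves the Hodge filtrations on the de Rham cohomology of the generic fibres, then a non-zero multiple of it lifts \cite[Theorem 3.15]{BO}.
\item[(S)] The image of $I_K$ in a Hodge--Tate representation is open in the group of $\Q_p$-points of its Zariski closure, and the Hodge--Tate cocharacter takes values in that closure \cite{Sen,Ser}.
\item[(D)] Some open subgroup of $G_K$ acts on $V$ through $\MT(\Q_p)$ \cite[\S2]{Del}.
\end{itemize}

\subsection{Reductive groups normalised by an element of order $p$}

The use of minuscule weights in this kind of problem goes back to Serre \cite{Ser}.

\begin{lemma}\label{group}
Let $k$ be a field of characteristic $0$ over which the $p$-th cyclotomic polynomial is irreducible. Let $W$ be a symplectic $k$-space of dimension $p-1$, and let $\sigma\in\Sp(W)$ have order $p$. Let $\mathcal G\subset\GSp(W)$ be a connected reductive subgroup normalised by $\sigma$, and let $E$ be the centre of $\End_{\mathcal G}(W)$. Then $E$ is a subfield of $k[\sigma]$, and one of the following holds:
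\begin{enumerate}
\item $\mathcal G$ is a torus contained in $E^\times$;
\item the derived group of $\mathcal G$ is the group of all $E$-linear symplectic automorphisms with $\det_E=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $k[\sigma]$ is a field of degree $p-1$, and is its own centraliser in $\End(W)$. If $\mathcal G$ is a torus, then $\sigma$ permutes its fewer than $p$ weights, so it fixes each of them. Then $\mathcal G\subset k[\sigma]^\times$, the algebra spanned by $\mathcal G$ is $E$, and (1) holds. So assume that the derived group $S$ is non-trivial.

\emph{Step 1: $\sigma\in S$.} The rank of $S$ is at most $(p-1)/2$. Hence $p$ divides neither the order of the automorphism group of its Dynkin diagram, nor the order of the centre of its universal cover. So $\sigma$ acts on $S$ as conjugation by a unique $s\in S(\overline k)$ with $s^p=1$. By uniqueness $s\in S(k)$, and clearly $s$ commutes with $\sigma$. Then $s^{-1}\sigma$ is a $p$-th root of unity in $k[\sigma]$ which centralises $S$. If it were non-trivial it would generate $k[\sigma]$, and $S$ would be commutative. Thus $\sigma=s\in S$. It follows that $\End_S(W)$ is a subfield of $k[\sigma]$. It contains the centre of $\mathcal G$, so it equals $E$.

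\emph{Step 2: the weights.} A maximal torus of $S$ containing $\sigma$ lies in the torus $k[\sigma]^\times$. So there is exactly one, say $T$, and it is defined over $k$. Its weights on $W$ are distinct characters $\chi_a$, for $a\in\F_p^\times$, with $\chi_a(\sigma)=\zeta_p^a$. The group $\Gamma=\Gal(k(\zeta_p)/k)=\F_p^\times$ acts on the root datum, with $b\chi_a=\chi_{ba}$. Evaluation at $\sigma$ gives a homomorphism $\ev:X^*(T)\to\F_p$ with $\ev(b\chi)=b\ev(\chi)$. It extends uniquely to the weight lattice, in which $X^*(T)$ has index prime to $p$.

Let $\Gamma'\subset\Gamma$ be the subgroup fixing $E$, and let $h$ be its order. The irreducible constituents of $W\otimes\overline k$ are the eigenspaces of $E$, and the weights of each form an orbit of $\Gamma'$. In particular $h\ge2$. All the weights have the same length, so each constituent $W'$ is minuscule. If $h$ is even, then $-1\in\Gamma'$ and $W'$ is symplectic.

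\emph{Step 3: only one simple factor acts on $W'$.} Write $W'=W_1\otimes\dots\otimes W_r$, according to the simple factors which act non-trivially. The group $\Gamma'$ permutes these factors and their sets of weights. Let the orbit of $W_1$ have $r_1$ elements, and let $u=\dim W_1\ge2$. The map $\ev$ is injective on the weights of $W_1$. The stabiliser of $W_1$ has order $h/r_1$ and acts freely on the non-zero values of $\ev$. Hence
\[
r_1u\ \ge\ h\ \ge\ u^{r_1}2^{r-r_1}.
\]
So either $r=1$, or $r=u=2$ and $h=4$. In the second case $W'$ is orthogonal and not symplectic, contrary to Step 2. Thus $r=1$.

\emph{Step 4: the type.} A generator of $\Gamma'$ acts on the root system of this simple factor. Because of $\ev$, its characteristic polynomial has a root of order $h$ modulo $p$. So it has an eigenvalue of order exactly $h=\dim W'$. We compare this with the list of minuscule representations \cite[Chapter VIII, \S7.3 and Table 1]{Bou}. The two cases of type $E$ are impossible, since primitive roots of unity of orders $27$ and $56$ have degrees $18>6$ and $24>7$.

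If $h$ is odd, then $W'$ is an exterior power of the standard representation of $A_l$. An automorphism of odd order lies in the Weyl group, so $h\le l+1$, and $W'$ is standard or its dual.

If $h$ is even, then $W'$ is the standard representation of $C_l$, the middle exterior power for $A_{2j-1}$ with $j$ odd, the spin representation of $B_l$, or a half-spin representation of $D_l$ with $l\ge6$. In the last three cases the eigenvalue gives, respectively,
\[
\tbinom{2j}{j}\le4j,\qquad2^l\le2l,\qquad2^{l-1}\le2l .
\]
These leave only $A_1=C_1$ and $B_2=C_2$.

So $S$ acts on $W'$ as $\SL(W')$ if $h$ is odd, and as $\Sp(W')$ if $h$ is even. Two constituents on which the same simple factor acts are therefore isomorphic or dual. Distinct constituents are not isomorphic, since $\sigma\in S$. Hence $S$ is the product of the groups $\Sp(W')$ if $h$ is even, and of one group $\SL(W')$ for each dual pair if $h$ is odd. This is (2).
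\end{proof}

\subsection{The proof of Theorem \ref{open}}

\begin{proof}
Let $k$ be the completion of $K_0$. The space $D\otimes k$ is irreducible under $\sigma$, so $V$ is irreducible under $I_K$. Hence the Zariski closure $G$ of the image of $I_K$ in $\GL(V)$ is reductive. Let $G^0$ be its identity component.

The functor $D_{pst}$ is a fibre functor over $k$ on the representations of $G$. Its automorphism group $G_D\subset\GSp(D\otimes k)$ is a form of $G$: the pairs $(G_D,D\otimes k)$ and $(G,V)$ become isomorphic over $\overline k$. Inertia acts on this functor by tensor automorphisms, so $\sigma\in G_D(k)$. We apply Lemma \ref{group} to $G_D^0$, and obtain a field $E\subset k[\sigma]$. It has the form $E_0\otimes k$, for a subfield $E_0$ of $\Q[\tau]\cong\Q(\zeta_p)$, and $E_0$ acts on $\Jac(C)$ up to isogeny.

The algebra $E$ is $D_{pst}$ of the centre $Z$ of $\End_{G^0}(V)$. Inertia acts on $Z$ through a finite group, so $E$ lies in $\Fil^0\End(H)$. By (BO), $E_0$ lifts to a subfield of $\End(J_{\Kb})\otimes\Q$. Moreover $Z=E_0\otimes\Q_p$, since both have the same image under $D_{pst}$. Let $\mathcal L$ be the centraliser of $E_0$ in $\GSp(H^1(X(\C),\Q))$. By (D),
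\[
G^0\subset\MT_{\Q_p}\subset\mathcal L_{\Q_p}.
\]
Consider the homomorphism
\[
\psi=(\text{multiplier},\det\nolimits_{E_0}):\mathcal L\to\mathbb G_m\times\Res_{E_0/\Q}\mathbb G_m .
\]
For $\iota:E_0\to\Kb$, let $n_\iota$ be the multiplicity of $\iota$ in $H^0(X_{\Kb},\Omega^1)$. With the same sign convention for both, the Hodge and Hodge--Tate cocharacters have the same image $(1,(n_\iota))$ under $\psi$. The prime $p$ is totally ramified in the Galois extension $E_0/\Q$. So every $\Q_p$-subtorus of the target of $\psi$ is defined over $\Q$, and this applies to $\psi(G^0)$. By (S), this torus contains the image of the Hodge cocharacter. The definition of $\MT$ then gives $\psi(\MT)_{\Q_p}=\psi(G^0)$.

In case (2) of Lemma \ref{group}, $G^0$ contains $\ker\psi$, and so $G^0=\MT_{\Q_p}$. In case (1), the Hodge--Tate cocharacter is scalar on each eigenspace of $E_0$. Then each $n_\iota$ is $0$ or the dimension of the eigenspace, so the Hodge cocharacter is also scalar on each eigenspace. Hence $\MT\subset\Res_{E_0/\Q}\mathbb G_m$, on which $\psi$ has finite kernel. Again $G^0=\MT_{\Q_p}$. The first assertion now follows from (S).

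Suppose that $\End(J_{\Kb})=\Z$. Then $E_0=\Q$, and case (1) is impossible because the Hodge--Tate cocharacter is not scalar. So $G^0$ contains $\Sp_{p-1}$, and its multiplier is non-trivial. Thus $G^0=\GSp_{p-1}$. Conversely, if the image is open in $\GSp_{p-1}(\Q_p)$, only scalars commute with an open subgroup of it, and $\End(J_{\Kb})=\Z$.
\end{proof}

\subsection{The proof of Theorem \ref{torelli}}

\begin{proof}
An endomorphism of $D$ which commutes with $\sigma$ and $\varphi$ lies in $\Q_p[\sigma]$. By hypothesis, $G_K$ conjugates $\sigma$ on $D$ to each of its non-trivial powers. Hence
\begin{equation}\label{scalar}
\End_{\varphi,G_K}(D)=\Q_p .
\end{equation}
Since $\rho_p$ is irreducible, it is absolutely irreducible, and $\End_K(J)=\Z$.

Let $\beta:V_pJ\to V_pB$ be an isomorphism. Then $V_pB$ is potentially crystalline, so $B$ has potentially good reduction \cite[Introduction]{CI}. Choose a finite Galois extension $F/K$ over which $J$ and $B$ have good reductions $\tilde J$ and $\tilde B$. The group $\Gal(F/K)$ acts on $\Hom(\tilde J,\tilde B)$. By Tate's theorem \cite{WM}, $\Hom(\tilde J,\tilde B)\otimes\Q_p$ is the space of homomorphisms between the associated $\varphi$-modules, compatibly with this action. By \eqref{scalar}, the invariants in $\Hom(\tilde J,\tilde B)$ have rank one, and a generator is a $\Q_p$-multiple of the map induced by $\beta$. In particular it preserves the Hodge filtrations. By (BO), a non-zero multiple lifts to an isogeny $J_F\to B_F$. The lift is Galois-invariant because reduction of homomorphisms is injective. This proves (1).

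Now suppose that $\beta$ maps $T_pJ$ onto $T_pB$, and let $\pi$ generate $\Hom_K(J,B)\cong\Z$. Then $\ker\pi$ contains no $J[\ell]$. For $\ell\ne p$, wild inertia acts on $J[\ell]\cong\Jac(C)[\ell]$ through $\langle\tau\rangle$. Over $\overline\F_\ell$ this is a sum of $p-1$ distinct characters, which $G_K$ permutes transitively. So $J[\ell]$ is irreducible, and $\ell\nmid\deg\pi$. Also $T_p\pi=a\beta$ with $a\in\Z_p$, and $a$ is a unit because $\pi$ does not kill $J[p]$. Hence $\pi$ is an isomorphism.

Finally, $\End_K(J)=\Z$ implies that $J$ has only one principal polarisation over $K$. So if $B=\Jac(X')$, then $\pi$ respects the polarisations. The Torelli theorem over $K$ \cite{SerT} gives $X'\cong X$.
\end{proof}

\section{Applications}\label{applications}

\begin{enumerate}
\item For $w$ in the Weil group of $K$, of degree $e\geq0$, the map $\Phi_w\circ w^{-1}$ is a $\Kb$-linear automorphism of $H$. It is the inverse of the action of $w$ in the Weil--Deligne representation of $V$. For abelian varieties, this Weil--Deligne representation is known to agree with the $\ell$-adic ones (see \cite{Noo}). So Theorem \ref{main} determines $\rho_\ell$ for every prime $\ell$, and $\tr\rho_\ell(w)=\tr(\Phi_w\circ w^{-1})$ for $\ell\ne p$.

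\item Let us recover the Frobenius action in Coppola's theorem. Under its hypotheses, there is a Frobenius element $\Frob_K$ which fixes the roots and $\gamma$. Its degree is the inertia degree $e$ of $K/\Q_p$. By Theorem \ref{closed}, $\varphi^e\Frob_K^{-1}$ is the $e$-th power of $-\sum_a\leg ap\sigma^{-a}$, an operator with square $p^*$. For even $e$ this is the scalar $(p^*)^{e/2}$. For odd $e$, we use $\tr(\sigma^a)=-1$ for $a\neq0$ and obtain
\[
\tr\rho_\ell(\sigma\Frob_K)=-(p^*)^{(e+1)/2},
\]
in agreement with \cite[\S5.2]{Cop}.

\item Let $X$ be a curve over a number field which has the form $(**)$ over one completion above $p$. By Theorem \ref{open} and (D), the Mumford--Tate conjecture holds for $\Jac(X)$ at $p$, and hence at every prime by \cite[Theorem 4.3]{LP}. A single inertia group already has open image in the global $p$-adic Galois image.

\item Let $p\ge5$, and let $f\in\Z[x]$ be monic of degree $p$, Eisenstein at $p$, with Galois group $S_p$ over $\Q$. Then $\End(J_{\overline\Q})=\Z$ by \cite{Zar}. So the inertia group at $p$ has open image in $\GSp_{p-1}(\Q_p)$, although its image under $\rho_\ell$ has order at most $2p(p-1)$ for every $\ell\neq p$ \cite[Lemma 3.2]{Cop}.
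\end{enumerate}

\end{document}
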